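# Two bootstrap steps contract: a short proof of the Koltchinskii–Zhilova theorem on smooth functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koltchinskii and Zhilova proved that, in a Gaussian shift model on a Banach space, the iterated bootstrap estimates a functional of Hölder smoothness $s$ with mean squared error of order $\|\Sigma\|\vee(\mathbb E\|\xi\|^2)^s$. We give a proof of about one page. Its key step is Taylor's formula of order two in one real variable, which shows that two bootstrap steps form a strict contraction. The resulting constant does not depend on the smoothness. We also give short proofs of their three companion theorems: normal approximation, efficiency and minimax optimality.

## 1. The theorem

Let $E$ be a separable Banach space. We observe $X=\theta+\xi$, where $\theta\in E$ is unknown and $\xi$ is a nonzero centred Gaussian vector with known covariance $\Sigma$. Put

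$$\sigma^2=\|\Sigma\|=\sup_{u\in E^*,\ \|u\|\le1}\mathbb E\,u(\xi)^2,\qquad \nu^2=\mathbb E\|\xi\|^2,$$

so that $\sigma\le\nu$. Derivatives are Fréchet derivatives and carry the operator norm.

Let $\gamma\ge0$ and $s=m+\rho$, with $m\ge0$ an integer and $0<\rho\le1$. For $f:E\to\mathbb R$, let $\|f\|_{s,\gamma}$ be the least $L$ such that, for all $x,y\in E$,

$$\|f^{(j)}(x)\|\le L(1\vee\|x\|)^\gamma\quad(0\le j\le m),$$

$$\|f^{(m)}(x)-f^{(m)}(y)\|\le L(1\vee\|x\|\vee\|y\|)^\gamma\|x-y\|^\rho .$$

This is the $C^{s,\gamma}$ norm of [1]. For integer $s$, the definition in [1] bounds $f^{(s)}$ instead, which gives the same number whenever $f^{(s)}$ exists.

The iterated bootstrap estimator of $f(\theta)$ is $f_k(X)$, where

$$Bg(x)=\mathbb E\,g(x+\xi)-g(x),\qquad f_k=\sum_{j=0}^k(-B)^jf .$$

Throughout, $A=\|f\|_{s,\gamma}(1\vee\|\theta\|)^\gamma$ is assumed finite, and $C_\gamma$ denotes a constant depending only on $\gamma$.

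**Theorem 1.** *Let $s=k+1+\rho$ with $k\ge0$ and $0<\rho\le1$. If $\nu\le1$, then*

$$\mathbb E\big(f_k(X)-f(\theta)\big)^2\le C_\gamma A^2(\sigma^2\vee\nu^{2s}).\tag{1}$$

*Since $|f(\theta)|\le A$, the estimator $T_k=f_k(X)\mathbf 1\{\nu\le1\}$ therefore satisfies, for every $\nu$,*

$$\mathbb E\big(T_k-f(\theta)\big)^2\le C_\gamma A^2\big((\sigma^2\vee\nu^{2s})\wedge1\big).\tag{2}$$

**Relation to the original statement.** The main theorem of [1], Theorem 2.1, asserts (2) with an extra factor $(k+1)^\gamma$, for the estimator $f_k(X)\mathbf 1\{\nu\le1/2\}$. For $\nu\le1/2$ this follows from (1), and for $\nu\ge1$ it follows from $|f(\theta)|\le A$.

In the window $1/2<\nu<1$ that estimator is zero, and its risk is at most $A^2\le4^sA^2\nu^{2s}$. A factor exponential in $s$ cannot be avoided there. Indeed, take $f\equiv1$ and isotropic noise in $\mathbb R^d$ with $\nu=3/4$. The risk is $1$, while $\sigma^2\vee\nu^{2s}=(3/4)^{2s}$ for large $d$.

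So the statement in the arXiv version of [1] needs a small correction: either the constant depends on $s$ in this window, or the cutoff moves to $1$. Theorem 1 gives both corrected versions.

## 2. Previous proofs and what is new

**The original proof** occupies Sections 3 and 4 of [1]. It has three stages.

1. It represents $B^jf$ and its derivative as $j$-fold integrals of multilinear forms in $j$ independent copies of the noise.
2. It uses these representations to bound weighted supremum and Hölder norms.
3. It proves a concentration inequality for locally Lipschitz functions, by truncation, Gaussian concentration and comparison of medians with means. It then converts tail bounds into moment bounds.

**Later work on the same estimator** treats more general models [2, 3, 4]. The simplest analysis I know is the one for shift models in [2, 3], where a Poincaré-type inequality replaces the third stage. (I know [2] only through its abstract and the description in [3].) The bounds in [3, 4] concern bounded functionals and have constants depending on $s$.

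**Other estimators** attain the same rate. Those based on Taylor expansion, due to Zhou, Li and Zhang [5], Koltchinskii and Li [6], and Chang and Kuchibhotla [7], admit proofs by moment bounds. They use an i.i.d. sample and the derivatives of $f$, and those results do not cover $f_k$.

**What is new.** The first two stages are replaced by the one-dimensional identity (5) below. In the supremum norm it gives

$$\|B^2g\|_\infty\le(6-4\sqrt2)\,\nu^2\|g''\|_\infty,\qquad 6-4\sqrt2<0.35 .$$

Iterating an operator bound for $B$ is a familiar idea (see the account in [7, §1.1]). But a bound whose constant exceeds $1$ costs a factor exponential in $k$, which the theorem does not allow. The constant $0.35$ is small enough to absorb the growth of $f$ into one fixed weight and still leave a contraction. As a result, we need no formula for $B^jf$ and no Hölder norm of any iterate. The factor $(k+1)^\gamma$ disappears, and the range $\nu\le1/2$ widens to $\nu\le1$.

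For the variance we use a Poincaré inequality, as in [2, 3]. We include its short proof, which is the rotation argument of Maurey and Pisier [8]. Viewing the bias as a function of the noise level is the idea behind simulation–extrapolation [9].

Apart from calculus and basic properties of Gaussian vectors, the proof uses one outside fact, a weak form of Fernique's integrability theorem [10, §3.1]:

> There is an absolute constant $F\ge1$ such that $\mathbb E\exp(2\|\xi\|/\nu)\le F$ for every nonzero centred Gaussian vector $\xi$ in a separable Banach space.

It serves only to handle unbounded $f$. If $\gamma=0$, one may take $\lambda=0$ below and omit it.

## 3. Proof of Theorem 1

### A weight

Let $\nu\le1$ and $\lambda=1/(2F)$. Then

$$\mathbb E\,\|\xi\|^qe^{2\lambda\|\xi\|}\le2\nu^q\qquad(0\le q\le2).\tag{3}$$

To see this, put $Y=\|\xi\|/\nu\ge\|\xi\|$. We have $Y^q\le e^Y$ and, by convexity, $e^{2\lambda Y}\le1+2\lambda e^Y$. Hence $\mathbb EY^qe^{2\lambda Y}\le\mathbb EY^q+2\lambda F\le2$.

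Fix $\theta$. For a function $g$ from $E$ to a Banach space, put

$$W(x)=e^{\lambda\|x-\theta\|},\qquad [g]=\sup_x\frac{\|g(x)\|}{W(x)} .$$

Note that $W(x+h)\le W(x)e^{\lambda\|h\|}$. Let $M=A\sup_{y\ge0}(1+y)^\gamma e^{-\lambda y}$, so that $M\le C_\gamma A$. Since

$$1\vee\|x\|\vee\|x+h\|\le(1\vee\|\theta\|)(1+\|x-\theta\|+\|h\|),$$

the hypothesis on $f$ gives

$$[f^{(j)}]\le M\quad(j\le k+1),\qquad \|f^{(k+1)}(x+h)-f^{(k+1)}(x)\|\le MW(x)e^{\lambda\|h\|}\|h\|^\rho .\tag{4}$$

In both lemmas, $g$ and its derivatives up to the stated order are assumed to have polynomial growth. The operator $B$ preserves this property. Dominated convergence lets us differentiate under the (Bochner) expectation, so $(Bg)'=B(g')$.

### Two lemmas

**Lemma 1 (contraction).** *Let $b_{2i}=0.7^i$ and $b_{2i+1}=2\cdot0.7^i$, so that $b_j\le2$ and $\sum_{j\ge0}b_j=10$. If $g$ is $C^j$ with values in a Banach space, then*

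$$[B^jg]\le b_j\,\nu^j\,[g^{(j)}].$$

*Proof.* The case $j=0$ is trivial. Fix $x$ and put $\phi(t)=\mathbb E\,g(x+t\xi)$. For $j=1,2$ and $0\le t\le2$, (3) gives

$$\|\phi^{(j)}(t)\|\le\mathbb E\,\|g^{(j)}(x+t\xi)\|\,\|\xi\|^j\le2\nu^j[g^{(j)}]\,W(x).$$

Since $Bg(x)=\phi(1)-\phi(0)$, this proves the case $j=1$.

Now let $j=2$. Because $\mathbb E\xi=0$, we have $\phi'(0)=0$, and so $\phi(a)=\phi(0)+\int_0^a(a-t)\phi''(t)\,dt$. The sum of two independent copies of $\xi$ has the law of $\sqrt2\,\xi$. Therefore

$$B^2g(x)=\phi(\sqrt2)-2\phi(1)+\phi(0)=\int_0^{\sqrt2}\big(\sqrt2-1-|t-1|\big)\,\phi''(t)\,dt.\tag{5}$$

The region under the absolute value of the kernel consists of two triangles, each of area $(\sqrt2-1)^2$. Their total area is less than $0.35$, so $[B^2g]\le0.7\,\nu^2[g'']$.

For $j>2$, this yields $[B^jg]\le0.7\,\nu^2[B^{j-2}g'']$, and induction finishes the proof. ∎

**Lemma 2 (Maurey–Pisier).** *If $g:E\to\mathbb R$ is $C^1$, then*

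$$\operatorname{Var}g(X)\le\tfrac{\pi^2}{8}\,\sigma^2\,\mathbb E\|g'(X)\|^2 .$$

*Proof.* Let $\eta$ be an independent copy of $\xi$. Put $\xi_a=\xi\sin a+\eta\cos a$, with derivative $\dot\xi_a=\xi\cos a-\eta\sin a$. For each $a$, the pair $(\xi_a,\dot\xi_a)$ has the law of $(\xi,\eta)$. Since $\xi_0=\eta$ and $\xi_{\pi/2}=\xi$, the Cauchy–Schwarz inequality gives

$$2\operatorname{Var}g(X)=\mathbb E\Big(\int_0^{\pi/2}g'(\theta+\xi_a)\dot\xi_a\,da\Big)^2\le\frac{\pi^2}4\,\mathbb E\big(g'(X)\eta\big)^2\le\frac{\pi^2}4\,\sigma^2\,\mathbb E\|g'(X)\|^2 .$$

The last step conditions on $X$. ∎

### Bias

Since $\mathbb E\xi=0$,

$$Bf^{(k)}(x)=\int_0^1\mathbb E\big(f^{(k+1)}(x+t\xi)-f^{(k+1)}(x)\big)\xi\,dt .$$

By (3) and (4), $[Bf^{(k)}]\le2M\nu^{1+\rho}$. The sum $\mathbb Ef_k(X)=(I+B)f_k(\theta)$ telescopes to $f(\theta)+(-1)^kB^{k+1}f(\theta)$. Applying Lemma 1 to $g=Bf$, and using $W(\theta)=1$, we get

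$$|\mathbb Ef_k(X)-f(\theta)|\le[B^k(Bf)]\le b_k\nu^k[Bf^{(k)}]\le2b_kM\nu^s.\tag{6}$$

### Variance

Applying Lemma 1 to $g=f'$, we get

$$[f_k'-f']\le\sum_{j=1}^kb_j\nu^j[f^{(j+1)}]\le9M\nu.\tag{7}$$

Thus $[f_k']\le10M$. Also $\mathbb EW(X)^2\le2$ by (3). Lemma 2 now gives $\operatorname{Var}f_k(X)\le25\pi^2M^2\sigma^2$. Together with (6),

$$\mathbb E\big(f_k(X)-f(\theta)\big)^2\le M^2\big(250\,\sigma^2+4b_k^2\,\nu^{2s}\big).\tag{8}$$

Since $b_k\le2$, Theorem 1 is proved. ∎

For $0<s\le1$, the plug-in estimator satisfies (1) as well. In that case $|f(X)-f(\theta)|\le Me^{\lambda\|\xi\|}\|\xi\|^s$, and (3) applies directly.

## 4. The companion theorems

The proof of the main theorem is complete. This section reproves Theorems 2.2–2.4 of [1]. We write $\|\cdot\|_2$ for the $L_2(\mathbb P)$ norm.

For Sections 4.1 and 4.2, let $\tau(x)=\|f'(x)\xi\|_2$ and assume that $\tau=\tau(\theta)>0$. Put

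$$K=\frac{A\sigma}\tau\ge1,\qquad Z=\frac{f'(\theta)\xi}\tau\sim N(0,1),\qquad h=\mathbb E[Z\xi],\qquad\zeta=\xi-Zh .$$

Then

$$\|h\|\le\sigma,\qquad f'(\theta)h=\tau,\qquad\zeta\text{ is independent of }Z.\tag{9}$$

The first claim holds because $|u(h)|=|\mathbb EZu(\xi)|\le\sigma\|u\|$ for all $u\in E^*$. The second is immediate. The third holds because $(Z,\zeta)$ is jointly Gaussian and $\mathbb E[Z\zeta]=0$.

### 4.1 Normal approximation

**Theorem 2.** *Let $s=k+1+\rho$ and $\nu\le1$, and put $V=(f_k(X)-f(\theta))/\tau$. Then*

$$\|V-Z\|_2+d_{\rm TV}(V,Z)\le C_\gamma K\big(\nu^\rho+\nu^s/\sigma\big).$$

This implies [1, Theorem 2.3]. It removes the logarithmic factors and the dependence on $k$, and replaces Kolmogorov distance by total variation. The proof combines Stein's method with Gaussian integration by parts, a standard device [11].

*Proof.* Let $r(x)=f_k(x)-f(\theta)-f'(\theta)(x-\theta)$, so that $V=Z+r(X)/\tau$. Set $\beta=\rho$ if $k=0$, and $\beta=1$ otherwise. By (4), (7) and, when $k\ge1$, the mean value inequality,

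$$\|r'(X)\|\le\|f_k'(X)-f'(X)\|+\|f'(X)-f'(\theta)\|\le Me^{\lambda\|\xi\|}\big(9\nu+\|\xi\|^\beta\big).$$

Using (3), and then Lemma 2 and (6), we obtain

$$\|r'(X)\|_2\le10\sqrt2\,M\nu^\rho,\qquad\|r(X)\|_2\le5\pi M\sigma\nu^\rho+4M\nu^s.\tag{10}$$

This proves the $L_2$ bound.

For a continuous $u:\mathbb R\to[0,1]$, the function

$$\psi(w)=e^{w^2/2}\int_{-\infty}^w\big(u(t)-\mathbb Eu(Z)\big)e^{-t^2/2}\,dt$$

solves $\psi'(w)-w\psi(w)=u(w)-\mathbb Eu(Z)$. The integral over all of $\mathbb R$ vanishes, so

$$|\psi(w)|\le e^{w^2/2}\int_{|w|}^\infty e^{-t^2/2}\,dt\le\min(2,1/|w|).$$

Hence $|\psi|\le2$ and $|\psi'|\le2$.

Write $X=\theta+\zeta+Zh$ and integrate by parts in $Z$ with $\zeta$ fixed. This gives $\mathbb EZ\psi(V)=\mathbb E\,\psi'(V)\big(1+r'(X)h/\tau\big)$. Therefore

$$|\mathbb Eu(V)-\mathbb Eu(Z)|=\frac1\tau\Big|\mathbb E\big[\psi'(V)\,r'(X)h+\psi(V)\,r(X)\big]\Big|\le\frac2\tau\big(\sigma\|r'(X)\|_2+\|r(X)\|_2\big).$$

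The supremum of the left side over $u$ is $d_{\rm TV}(V,Z)$. Now apply (10). ∎

### 4.2 Efficiency

**Theorem 3.** *Let $1<s\le2$ and $0<c\le1/\sigma$. Every estimator $T$ satisfies*

$$\sup_{\|\vartheta-\theta\|\le c\sigma}\frac{\mathbb E_\vartheta(T(X)-f(\vartheta))^2}{\tau(\vartheta)^2}\ge1-2^{\gamma+2}K(c\sigma)^{s-1}-\frac{\pi^2}{c^2}.$$

This implies [1, Theorem 2.4], which has $K^2$ in both error terms and assumes $\theta\in\overline{\operatorname{Im}\Sigma}$. A bound of the present shape in $\mathbb R^d$ appears in [3]. As in those papers, the argument is that of van Trees [12]. The splitting (9) replaces the series expansion and finite-dimensional approximation used in [1].

*Proof.* Let $\varepsilon=2^\gamma K(c\sigma)^{s-1}$. We may assume $\varepsilon<1/4$, since otherwise the bound is negative. For $|t|\le c$, the point $\theta_t=\theta+th$ lies in the given ball, and the Hölder condition gives $\sigma\|f'(\theta_t)-f'(\theta)\|\le\varepsilon\tau$. By the triangle inequality and (9),

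$$\tau(\theta_t)\le(1+\varepsilon)\tau,\qquad f'(\theta_t)h\ge(1-\varepsilon)\tau .$$

Let $t$ be random, independent of $\xi$, with density $p(t)=c^{-1}\cos^2\big(\pi t/(2c)\big)$ on $[-c,c]$. The observation is $X=\theta+Yh+\zeta$, where $Y=t+Z$. The derivative in $t$ of the logarithm of the joint density of $(t,Y)$ is $S=Z+p'(t)/p(t)$, and $\mathbb ES^2=1+\pi^2/c^2$.

We may assume the Bayes risk is finite. Since $p(\pm c)=0$, integration by parts in $t$ with $(Y,\zeta)$ fixed gives

$$\mathbb E\big[(T(X)-f(\theta_t))S\big]=\mathbb E\,f'(\theta_t)h\ge(1-\varepsilon)\tau .$$

By Cauchy–Schwarz, the supremum in the theorem is at least

$$\frac{(1-\varepsilon)^2}{(1+\varepsilon)^2(1+\pi^2/c^2)}\ge1-4\varepsilon-\frac{\pi^2}{c^2}.\qquad∎$$

### 4.3 Minimax optimality

**Theorem 4** ([1, Theorem 2.2]). *Let $E=\mathbb R^d$ be Euclidean and $\xi\sim N(0,\sigma^2I_d)$, so that $\nu^2=\sigma^2d$. For each $s>0$ there is $\kappa_s>0$, depending only on $s$, such that*

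$$\sup_{\|f\|_{s,0}\le1}\ \inf_T\ \sup_{\|\theta\|\le1}\mathbb E_\theta\big(T(X)-f(\theta)\big)^2\ge\kappa_s\big((\sigma^2\vee\nu^{2s})\wedge1\big).$$

The constant obtained in [1] also depends on $s$. It has to, as (8) shows with $\nu=1$ and $d\to\infty$.

Following Nemirovski [13], the proof in [1] places bumps on a Varshamov–Gilbert code, builds $d$ functionals, and reduces the problem to a lower bound for estimating $\theta$. We keep the bumps, but use one functional whose signs are chosen greedily. The Cauchy–Schwarz step is in the spirit of the constrained risk inequality of Brown and Low [14].

*Proof.* Take points $\theta_1,\dots,\theta_N$ of norm at most $R\le1$. The likelihood ratios $L_i=d\mathbb P_{\theta_i}/d\mathbb P_0$ satisfy $\mathbb E_0L_i^2=e^{\|\theta_i\|^2/\sigma^2}$. Choose signs $\epsilon_1=1,\epsilon_2,\dots,\epsilon_N$ one at a time, so that $\epsilon_i\,\mathbb E_0\big[L_i\sum_{j<i}\epsilon_jL_j\big]\le0$. Then

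$$\mathbb E_0\Big(\sum_i\epsilon_iL_i\Big)^2\le Ne^{R^2/\sigma^2}.$$

Suppose that $f(0)=0$ and $f(\theta_i)=\epsilon_ia$ for all $i$, and that $T$ has risk at most $\delta^2$ on the unit ball. Then $\mathbb E_0T^2\le\delta^2$ and $\epsilon_i\mathbb E_{\theta_i}T\ge a-\delta$. Averaging over $i$ gives

$$a-\delta\le\frac1N\,\mathbb E_0\Big[T\sum_i\epsilon_iL_i\Big]\le\delta\sqrt{e^{R^2/\sigma^2}/N}.\tag{11}$$

*The term $\sigma^2$.* Take $R=\sigma\wedge1$, $N=1$, $\theta_1=(R,0,\dots,0)$ and $f(x)=\frac12\sin x_1$. Then $\|f\|_{s,0}\le1$ and $a\ge R/4$, so (11) gives $\delta\ge(\sigma\wedge1)/11$.

*The term $\nu^{2s}$.* Take $R=\nu\wedge1$. Let $\{0,z_1,\dots,z_N\}$ be a maximal $\frac14$-separated subset of the unit ball, and put $\theta_i=Rz_i$. Comparing volumes gives $N\ge4^d-1\ge e^d\ge e^{R^2/\sigma^2}$.

Fix a smooth $\chi:\mathbb R\to\mathbb R$ with $\chi(0)=1$ and $\chi=0$ on $[1/100,\infty)$, and put

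$$G(x)=\sum_{i=1}^N\epsilon_i\,\chi(\|x-z_i\|^2).$$

The summands have disjoint supports. On the unit ball, the first two derivatives of $\|x\|^2$ have norm at most $2$, and the higher ones vanish. By the chain rule, each derivative of $G$ is therefore bounded independently of $d$ and $N$. Hence $\|G\|_{s,0}\le D_s$ for a constant $D_s$ depending only on $s$.

Since $R\le1$, the function $f(x)=D_s^{-1}R^sG(x/R)$ satisfies $\|f\|_{s,0}\le1$. Also $f(0)=0$ and $f(\theta_i)=\epsilon_ia$ with $a=R^s/D_s$. Now (11) gives $\delta\ge(\nu\wedge1)^s/(2D_s)$.

The larger of the two lower bounds proves the theorem. ∎
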